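\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\title[Labeled oriented graphs of Coxeter type]{Diagrammatic reducibility of labeled oriented graphs of Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harlander and Rosebrock showed that label separated labeled oriented trees of Coxeter type are aspherical. We replace the tree by an arbitrary simplicial graph and asphericity by diagrammatic reducibility. We assume that no relator involves all the generators of another and that the Coxeter labels are at least 5. The bound 5 is best possible, even for trees. For positive edge words and labels at least 7, no separation is needed.
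\end{abstract}

\maketitle

\section{Introduction}

A word labeled oriented graph (LOG) records a presentation in which each relation conjugates one generator to another. When the graph is a tree (a LOT), the group is a ribbon 2-knot group and the presentation complex lies in a contractible 2-complex. Harlander and Rosebrock \cite{HR} introduced LOTs of Coxeter type, whose relators become Coxeter relators when the squares of the generators are killed. They used them to construct ribbon 2-knot groups of every rank, and they showed that the label separated ones are aspherical.

The recent preprint \cite{Wh} proves Whitehead's asphericity conjecture, and with it the asphericity of all LOTs. This leaves two questions. The first concerns graphs with cycles. Their complexes have nonzero second homology, so they lie in no contractible 2-complex. The second concerns diagrammatic reducibility (DR), which by Gersten \cite{Ge} is equivalent to the asphericity of all finite branched covers. An aspherical complex need not be DR.

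Here we show that a LOG of Coxeter type on any simplicial graph is DR if no relator involves all the generators of another and all Coxeter labels are at least 5 (Theorem \ref{thm:main}). The edge words are otherwise arbitrary. The labels are always odd, and the statement fails when the label 3 is allowed (Theorem \ref{thm:sharp}). We ask for separation of all pairs of edges, whereas \cite{HR} asks for it only for adjacent ones. On the other hand, separation can be dropped entirely under a mild condition on the edge words.

The closest earlier results for graphs with cycles are the following. Appel and Schupp \cite{AS} studied Artin groups by applying small cancellation theory to regions made of cells of a single relator, and Pride \cite{Pr} extended this to presentations in which each relator involves two generators. Harlander and Rosebrock \cite{HRW} proved DR for injective word labeled graphs in which, among other conditions, certain two-letter subwords of the relators are not pieces. Our relators may involve almost all generators and may share long subwords.

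We use regions as Appel and Schupp do. To control the boundary of a region we use a form of Klyachko's car motion \cite{Kl} (see also Fenn--Rourke \cite{FR}). The main work is to show that a region has at least six sides. We do not use \cite{Wh}.

\section{Graphs of Coxeter type}

Let $\Gamma$ be a finite oriented graph without loops or multiple edges. Each edge $e=(a\stackrel{w}{\to}b)$ is labeled by a word $w$ in the vertices and gives a relator $r_e=awb^{-1}w^{-1}$, which we assume to be cyclically reduced. Let $K(\Gamma)$ be the presentation complex, $G(\Gamma)$ its fundamental group, and ${\bf x}_e$ the set of letters in $r_e$. The complex is {\em DR} if every spherical diagram over it has two faces that are mirror images across a common edge. This implies $\pi_2(K(\Gamma))=0$.

A {\em syllable} is a maximal subword that is a power of one letter. It is {\em odd} or {\em even} according to its exponent. As in \cite{HR}, $\Gamma$ is of {\em Coxeter type} if, for every edge $a\stackrel{w}{\to}b$, all odd syllables of $w$ are powers of $a$ or $b$. Modulo the squares of the generators, $w$ then reduces to $a^\alpha(ba)^jb^\beta$ with $\alpha,\beta\in\{0,1\}$ and $j\ge0$. The relator reduces to a conjugate of $(ab)^{m_e}$, where $m_e=2j+1$ is the {\em Coxeter label}.

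\begin{defn}
An edge $e$ is {\em separated} if ${\bf x}_e\not\subseteq{\bf x}_{e'}$ for all edges $e'\ne e$. A syllable of its label $w$ is {\em enclosed} if its two neighbors in $r_e$ are powers of the same letter, and either their exponents have opposite signs or one of them lies outside $w$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a LOG of Coxeter type. Suppose each edge $e=(a\stackrel{w}{\to}b)$ satisfies at least one of the following:
\begin{enumerate}
\item[(A)] $e$ is separated and $m_e\ge5$;
\item[(B)] no other relator involves both $a$ and $b$, and $m_e\ge3$;
\item[(C)] $w$ has a subsequence of four odd syllables, none enclosed, whose letters alternate.
\end{enumerate}
Then $K(\Gamma)$ is DR. In particular it is aspherical and $G(\Gamma)$ is torsion-free.
\end{thm}

\begin{cor}
A LOG of Coxeter type with positive edge words and all $m_e\ge7$ is DR.
\end{cor}

\noindent Proof. Each edge word has a subsequence of six odd syllables with alternating letters. The middle four are not enclosed, so (C) holds. \qed

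\begin{example}
Take the complete graph on $n\ge4$ vertices and a permutation $e\mapsto e^*$ of its edges with $e\cap e^*=\emptyset$. Label $e$ by any word of Coxeter type such that $m_e\ge5$ and $r_e$ involves exactly the $n-2$ vertices outside $e^*$. Then (A) holds for every edge.
\end{example}

\section{Syllable diagrams}

Number the syllables of $r=awb^{-1}w^{-1}$ modulo $N=2k$, so that $a$ has number $0$ and $b^{-1}$ has number $k$. We call $0$ and $k$ the {\em centers}. Let $\ell(i)$ and $p_i$ be the letter and the exponent of syllable $i$. Then $\ell(-i)=\ell(i)$, and $p_{-i}=-p_i$ away from the centers. As a cyclic word, $r^{-1}$ differs from $r$ only in the signs of $p_0$ and $p_k$.

A {\em face} for $r$ is a $2N$-gon whose corners carry the {\em times} $0,\frac12,1,\dots,N-\frac12$ in counterclockwise order. Times lie on the {\em clock} $\mathbb R/N\mathbb Z$. The integer corner $i$ has the letter and exponent of syllable $i$, read in $r$ if the face is {\em positive} and in $r^{-1}$ if it is {\em negative}. Each side carries the letter of its integer end.

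A {\em syllable diagram} is an oriented sphere or disc made of such faces, possibly for several relators. Glued sides carry the same letter, and integer corners meet only integer corners. The {\em exponent} of an integer vertex is the sum of the exponents of its corners, and we require it to be zero at interior vertices. An interior integer vertex is {\em foldable} if all its faces belong to one relator and either
\begin{itemize}
\item all its corners are at the same center, or
\item it has exactly two corners, at times $i$ and $-i$, in faces of opposite sign.
\end{itemize}

\begin{lemma}\label{lem:convert}
If $K(\Gamma)$ is not DR, there is a spherical syllable diagram with at most one foldable vertex.
\end{lemma}

\noindent Proof. Take a spherical diagram without mirror pairs and draw its dual picture, with a disc for each face and an arc for each edge. For each syllable of each disc, mark a boundary segment containing the ends of the arcs of that syllable, keeping the segments disjoint. Let $U$ be a regular neighborhood, outside the open discs, of all arcs and segments. Each component of $U$ carries a single letter.

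The discs and the frontier arcs of $U$ form a plane graph. Choose an innermost component $\Pi$, so that at most one complementary region of $\Pi$ contains other discs. The corners of a region of $\Pi$ are either all syllables in one letter or all gaps between syllables. In the first case the region bounds a picture for a power of that letter. This power is zero, since $G(\Gamma)$ maps to $\mathbb Z$ with every generator going to $1$. Thus the dual of $\Pi$ is a syllable diagram.

In a region without discs, the arcs join the corners to one another. If all corners are the same center of one relator, any such arc gives a mirror pair. If there are just two corners, the arcs between them are parallel, and in the second foldable configuration they again give a mirror pair. So such a region is not foldable. \qed\medskip

Until the end of Section \ref{sec:six}, $D$ is a disc syllable diagram for a single relator $r$, with no foldable vertex.

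A {\em dart} is an oriented interior edge $d$. Let $u$ and $v$ be the times of the corners to its right and left at its initial vertex, chosen with $0\le v-u\le N-1$. Define intervals on the clock by
$$I(d)=[u,v],\qquad I^+(d)=[u-\tfrac12,v+\tfrac12].$$
The ends of $I^+(d)$ are the corresponding times at the terminal vertex. The reverse dart has interval $[v+\frac12,u-\frac12+N]$. We will often use that {\em if $I(d)$ or $I^+(d)$ has integer ends, these ends have the same letter}. In particular $I(d)=[t,t]$ forces $t$ to be an integer.

The intervals of the darts leaving an interior vertex fit end to end and wind $\omega\ge0$ times around the clock. If $\omega=0$, all corners have the same integer time. This time is a center because the exponents sum to zero, and so the vertex is foldable. Hence $\omega\ge1$ throughout $D$. Put $\varepsilon=\sum(\omega-1)$, summed over the interior vertices.

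If $d$ ends at an interior vertex with $\omega=1$, its {\em children} are the darts leaving that vertex, other than the reverse of $d$. Their intervals subdivide $I^+(d)$; some of them may be points.

\begin{lemma}\label{lem:three}
No interior vertex has exactly three corners of which two are at non-central times $u$ and $-u$.
\end{lemma}

\noindent Proof. At an integer vertex the exponent would be nonzero. At a half-integer vertex, matching the letters on the three edges shows that both sides of the third corner carry the same letter, which is impossible. \qed\medskip

Now walk counterclockwise through the corners along $\partial D$, keeping track of time as a real number. Time increases by $\frac12$ along a boundary edge. It decreases by $|I(d)|$ when we cross a dart $d$ at its initial vertex. We allow one modification. Fix a set $S$ of darts ending on $\partial D$. When we cross $d\in S$ at its terminal vertex, we instead let time increase through a lift of $I^+(d)$, and we call this closed interval {\em skipped}.

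\begin{lemma}\label{lem:clock}
One circuit of $\partial D$ increases time by $T=(1+\varepsilon+|S|)N$. For each integer $i$ outside the skipped intervals, the bi-infinite periodic walk visits a vertex $q_i$ all of whose corners have time $i$. These visits occur in the order of $i$, and $q_{i+T}$ comes one circuit after $q_i$.
\end{lemma}

\noindent Proof. Let $D$ have $F$ faces, $V$ interior vertices, $E$ interior edges and $E_\partial$ boundary edges. Let $\Lambda$ be the sum of $|I(d)|$ over the darts starting on $\partial D$. Then
$$N(V+\varepsilon)+\Lambda=(N-1)E,\qquad 2NF=2E+E_\partial,\qquad V-E+F=1.$$
Hence $E_\partial/2-\Lambda=(1+\varepsilon)N$. Each dart in $S$ adds $N$.

The first step to a time greater than $i$ is not a skip, so it runs along a boundary edge from a corner at time $i$. Let $q_i$ be the vertex of that corner. All earlier corners have time at most $i$. An increase to $i$ within $q_i$ would be a skip containing $i$, so all corners of $q_i$ have time $i$. \qed

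\begin{cor}\label{cor:finite}
There is no infinite sequence of darts, each a child of the previous one, whose intervals $I^+$ all miss a fixed integer time.
\end{cor}

\noindent Proof. Such a sequence contains an embedded cycle. The disc it bounds contradicts Lemma \ref{lem:clock} with $S=\emptyset$. \qed\medskip

We call $i\in\mathbb Z/T\mathbb Z$ {\em doubled} if $q_i$ has more than one corner. In that case a dart with interval $[i,i]$ starts at $q_i$. Otherwise $q_i$ has exponent $p_i$.

A {\em block} is a string of consecutive integer vertices of $\partial D$. It is {\em one-sided} if its vertices of odd exponent all have the same letter, and {\em thin} if it omits a letter of $r$. An interval of times with integer ends is a {\em full window} if it contains every letter of $r$. It is an {\em odd window} if its ends are non-central odd syllables with different letters. The {\em mirror} of a window is its image under $t\mapsto-t$.

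A window in $\mathbb R/T\mathbb Z$ {\em survives} if it meets no skipped interval and, when it is used as an odd window, neither end is doubled. If an odd window $[i,j]$ survives, then $q_i,\dots,q_j$ do not lie in a single one-sided block. If a full window survives, they do not lie in a single thin block. This proves:

\begin{lemma}\label{lem:count}
If $\partial D$ is divided into $n$ one-sided blocks, then $\mathbb R/T\mathbb Z$ contains at most $n$ surviving odd windows with disjoint interiors. If the blocks are also thin, full windows may be included in the count. \qed
\end{lemma}

\section{Regions have six sides}\label{sec:six}

\begin{prop}\label{prop:six}
Let $r$ have Coxeter label $m$, and divide the integer vertices of $\partial D$ into $n$ blocks. Then $n\ge6$ in each of the following cases:
\begin{enumerate}
\item[(A)] $m\ge5$ and the blocks are one-sided and thin;
\item[(B)] $m\ge3$ and each block omits $a$ or $b$;
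\item[(C)] $w$ is as in Theorem \ref{thm:main}(C) and the blocks are one-sided.
\end{enumerate}
\end{prop}

\noindent Proof of (B) and (C). In case (B) the letters $a,b,a,b,a,b$ occur in this order in $r$. By Lemma \ref{lem:clock} they do so on $\partial D$.

In case (C) use the three odd windows between the four given syllables, together with their mirrors. Consider a dart that starts on $\partial D$ and has interval $[i,i]$, where $i$ is an end of one of these windows. If it ends at an interior vertex with $\omega=1$, it has a single child $d$, and $I^+(d)=[i-1,i+1]$. Then $\ell(i-1)=\ell(i+1)$. Since $i$ is not enclosed, the times $i\pm1$ are non-central and their exponents have the same sign. So $d$ cannot end at an interior vertex with $\omega=1$.

Thus each such dart leads to its own dart with $|I^+|\le2$ that ends on $\partial D$ or at a vertex with $\omega\ge2$. Let $S$ consist of those ending on $\partial D$. As $N\ge10$, at most $\omega N/(N-2)\le3(\omega-1)$ of them end at a given vertex with $\omega\ge2$. So at most $|S|+3\varepsilon$ window ends are doubled. A skipped interval meets at most three windows. Therefore
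$$n\ge6(1+\varepsilon+|S|)-3|S|-2(|S|+3\varepsilon)\ge6.\eqno\qed$$

For the rest of the section we are in case (A). The hypotheses are invariant under $t\mapsto-t$, and under $t\mapsto k-t$ with $a$ and $b$ exchanged. These are the symmetries referred to below.

List the odd syllables of $w$ in order and group them into maximal {\em runs} with the same letter. Since $m\ge5$, there are $\rho\ge4$ runs. Let $P_j$ be the odd window from the last member of run $j$ to the first member of run $j+1$.

Let $f$ be least with $[0,f]$ full, and let $g$ be greatest with $[g,k]$ full. Then $0<f,g<k$. The letter $\ell(f)$ does not occur in $(-f,f)$, and $\ell(g)$ does not occur in $(g,N-g)$. The next two lemmas complete the proof of the proposition.

\begin{lemma}
If $g<f$, then $n\ge6$.
\end{lemma}

\noindent Proof. We show that windows lost through doubling are recovered from extra turns of the clock.

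\smallskip\noindent{\em The windows.} Let $W_1$ be the odd window $P_1$ if $P_1\subseteq[0,f]$, and the full window $[0,f]$ otherwise. Let $W_3$ be $P_{\rho-1}$ if $P_{\rho-1}\subseteq[g,k]$, and $[g,k]$ otherwise. If $\rho\ge6$, let $W_2=P_3$.

If $\rho\le5$, then $m\ge5$ forces four consecutive runs to have odd sizes and letters $b,a,b,a$. By symmetry we assume they are the first four. We put $W_2=P_2$, with one exception: if $\rho=5$, the second and fourth runs are $\{\sigma\}$ and $\{2\sigma\}$, and $3\sigma<k$ is an even syllable, we put $W_2=P_3$.

The $W_j$ and their mirrors are six windows with disjoint interiors. Call a time {\em shared} if it is an end of two of them that are used as odd windows. Up to symmetry, a shared time is either
\begin{enumerate}
\item[(i)] the only member $\sigma$ of the second run, with $W_2=P_2$; or
\item[(ii)] the time $2\sigma$ in the exceptional case.
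\end{enumerate}

\noindent{\em Trapped darts.} An interval is {\em $k$-trapped} if it lies in $(g,N-g)$, does not contain $[f,N-f]$, and does not have midpoint $k$. It is {\em $0$-trapped} if it lies in $(-f,f)$, does not contain $[-g,g]$, and does not have midpoint $0$. A dart $d$ is $c$-trapped if $I(d)$ is. Every non-central interval $[i,i]$ is trapped. A trapped interval contains at most one of the four times $\pm f,\pm g$, and it misses one of $W_1$, $W_3$ and their mirrors.

If $I(d)$ is $c$-trapped, so is $I^+(d)$. To see this, let $c=k$. If one end of $I^+(d)$ reaches $g$ or $N-g$, equality of the end letters gives $I^+(d)=[g,N-g]$. If $I^+(d)$ contains $[f,N-f]$, it shares an end with that interval, and equals it for the same reason. Both alternatives have midpoint $k$. The case $c=0$ is symmetric. Consequently, if $d$ has children, at least one is $c$-trapped, and those that are not have midpoint $c$.

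\smallskip\noindent{\em Special darts.} For each dart with interval $[i,i]$, $i$ shared, choose $c$ for which it is $c$-trapped. Pass to the $c$-trapped child for as long as there is exactly one. Call all darts of these sequences {\em special}. We claim that $I^+(d)$ misses at least two of the six windows when $d$ is special.

Until the interval reaches $c$, the sequence passes only vertices of degree two, where the two exponents cancel. In case (ii), $p_\sigma+p_{3\sigma}$ is odd, so the intervals stay in $[\sigma,3\sigma]$. In case (i) with $c=k$, the upper end cannot pass the fourth run, because $(0,\sigma)$ has no odd $a$-syllable. In both cases the intervals stay in $(0,k)$ and miss three windows.

There remains case (i) with $c=0$. By Lemma \ref{lem:three}, any further children have interval $[0,0]$. So the intervals keep the midpoint $\sigma$, and exponents cancel in pairs except where the lower end is $0$. While the lower end exceeds $-\sigma$, the mirrors of $W_2$ and $W_3$ are missed.

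Suppose $I^+(d)=[-\sigma,3\sigma]$. Then $3\sigma<k$, and both $2\sigma$ and $3\sigma$ have letter $a$. Each of $(0,\sigma)$, $(\sigma,2\sigma)$, $(2\sigma,3\sigma)$ contains an odd number of odd $b$-syllables and no odd $a$-syllable. If $p_{2\sigma}$ were odd, we would have $\rho=5$ and $p_{3\sigma}$ even, which is the exceptional case. So $p_{2\sigma}$ is even. The third run has odd size, so it continues past $3\sigma$. Hence $I^+(d)$ misses $W_3$ and its mirror. Also $p_{3\sigma}$ is even, so the sequence stops here. This proves the claim.

\smallskip\noindent{\em The count.} Give special darts weight $2$ and the other trapped darts weight $1$. Suppose $\kappa$ trapped darts end at an interior vertex. The interval of each reverse dart has at least three of $\pm f,\pm g$ in its interior, so $3\kappa\le4\omega$. If $\omega=1$, then $\kappa\le1$, and the weight leaving the vertex is at least the weight entering it. If $\omega\ge2$, the weight entering is at most $8\omega/3\le6(\omega-1)$.

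Let $S$ be the set of trapped darts ending on $\partial D$, and let $\mu$ be its total weight. By the preceding paragraph, the trapped darts starting on $\partial D$ have total weight at most $\mu+6\varepsilon$. Doubling therefore destroys at most $\mu+6\varepsilon$ windows. Skipping destroys at most $6|S|-\mu$. By Lemma \ref{lem:count},
$$n\ge6(1+\varepsilon+|S|)-(\mu+6\varepsilon)-(6|S|-\mu)=6.\eqno\qed$$

\begin{lemma}
If $f\le g$, then $n\ge6$.
\end{lemma}

\noindent Proof. Assume $n\le5$. Then $[0,k]$ does not contain three full windows with disjoint interiors. The windows $[0,f]$, $[g,k]$ and their mirrors give $4(1+\varepsilon)\le5$, so $\varepsilon=0$. Taking $S=\{d\}$ in Lemma \ref{lem:count} shows:

\smallskip\noindent(1) {\em Given four full windows with disjoint interiors on the clock, a dart $d$ for which $I^+(d)$ misses two of them does not end on $\partial D$.}

\smallskip\noindent(2) {\em Let $\alpha<\beta$ be consecutive occurrences of a letter. If $I(d)\subseteq(\alpha,\beta)$, its midpoint is $(\alpha+\beta)/2$. If $I^+(d)\subseteq(\alpha,\beta)$, then $d$ ends at an interior vertex of degree two.}

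Indeed, $(\alpha,\beta)$ misses two of the four windows above. If $I(d)$ has a different midpoint, equality of the end letters gives $I^+(d)\subseteq(\alpha,\beta)$. By (1), $d$ has children, and one of them again has a different midpoint. Repeating this contradicts Corollary \ref{cor:finite}. The second statement follows because all children have the same midpoint.

\smallskip\noindent{\em The doubled syllable.} With $S=\emptyset$, the windows $P_1,P_2,P_3$ and their mirrors cannot all survive. So, up to symmetry, there is an odd syllable $\sigma\in(0,k)$ and a dart with interval $[\sigma,\sigma]$ starting on $\partial D$. By (2), each letter other than $\ell(\sigma)$ has its nearest occurrences at equal distances on the two sides of $\sigma$. Let $x$ be the letter for which they are farthest away, say at $x_-<x_+$. Then $[x_-,\sigma]$ and $[\sigma,x_+]$ are full. A center in $(x_-,x_+)$ would be its midpoint, so $0\le x_-<x_+\le k$.

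No dart has interval $[\sigma',\sigma']$ for a non-central $\sigma'\ne\pm\sigma$. Otherwise the same conclusions would hold for $\sigma'$, which we may reflect into $(0,k)$. The interval between $\sigma$ and $\sigma'$ would be full by (2), giving three full windows in $[0,k]$.

If $x_-=0$, then $x=a$, and $[0,\sigma]$ is followed in $w$ by odd syllables with letters $a,b,a$. Together with the mirrors this gives six surviving windows. So $x_->0$, and likewise $x_+<k$.

The interval $[0,x_-]$ omits a letter $y$, and $[x_+,k]$ omits a letter $z$. Choose $y=z$ if possible. Let $y_1,y_2$ be the first and last occurrences of $y$ in $(x_-,x_+)$, and define $z_1,z_2$ likewise. Both $[y_1,y_2]$ and $[z_1,z_2]$ contain $\sigma$. The interval $(-y_1,y_1)$ omits $y$, and $(z_2,N-z_2)$ omits $z$.

\smallskip\noindent(3) {\em No dart has an interval $[u,v]$ with $-x_-<u\le x_-<v\le y_2$, or with $z_1\le u<x_+\le v<N-x_+$.}

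Consider the first case. Since $[-x_-,x_-]$ omits $y$ and $(x_-,y_2]$ omits $x$, we have $I^+(d)\subseteq(-x_-,y_2)$. This misses the mirrors of $[x_-,\sigma]$ and $[\sigma,x_+]$, so $d$ has children. The child whose interval contains $x_-+\frac14$ is of the same kind, contradicting Corollary \ref{cor:finite}. The second case is symmetric.

\smallskip\noindent(4) {\em The two faces along a dart have the same sign if its interval is $[-t,t]$ with $0\le t<x_-$, or $[k-t,k+t]$ with $0\le t<k-x_+$.}

By (2), these faces stay adjacent up to an interior vertex of degree two with times $\pm x_-$ or $\pm x_+$. That vertex is not foldable.

\smallskip Call $[u,v]$ {\em good} if $-y_1<u<y_1$, $z_2<v<N-z_2$, and the conditions
$$\mathrm{(L)}\quad -x_-<u\le x_-,\qquad\qquad\mathrm{(R)}\quad x_+\le v<N-x_+$$
both hold. If $y=z$, we require only one of (L) and (R).

\smallskip\noindent(5) {\em Suppose $I^+(d)=[u,v]$ is good and $d$ ends at an interior vertex. Then either one child has interval $[u,v]$ and any others have $[0,0]$ or $[k,k]$, or else $u<0$, $v>k$, and the children have intervals $[u,-u]$, $[-u,N-v]$, $[N-v,v]$.}

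By (3), condition (L) excludes corners in $[y_1,y_2]$, and (R) excludes corners in $[z_1,z_2]$. So one child, the {\em main child}, has $[y_1,z_2]$ in the interior of its interval. By (2), the others have midpoint $0$ or $k$. Suppose such a child has positive length on just one side of the main child. If the other side has a single corner, Lemma \ref{lem:three} is contradicted. If it has several, they are central and have the same sign by (4), so the vertex has nonzero exponent. This proves (5). We call its second alternative a {\em turn}.

\smallskip\noindent{\em Following the dart.} By (2), a dart with interval $[\sigma,\sigma]$ continues through vertices of degree two until $I^+=[x_-,x_+]$, which is good. From there we follow main children. We claim that this path ends on $\partial D$ with a good interval.

Before a turn, the intervals and their letters are symmetric about $\sigma$. They are good while they lie in $(0,k)$. If they reach a center, the letters of one of $[0,x_-]$ and $[x_+,k]$ all occur in the other, so $y=z$ by our choice. Suppose $[u,v]$ is the first of them that is not good. Equality of end letters shows that $u=-y_1$ if and only if $v=N-z_2$. So in any case $u\le-x_-$ and $v\ge N-x_+$. The outermost occurrences of $x$ in $[u,v]$ are then $-x_-$ and $N-x_+$, and symmetry about $\sigma$ gives $k=2\sigma$. But then $a=\ell(0)=\ell(k)=b$, a contradiction.

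Suppose the first turn occurs at $[u,v]$. By symmetry assume (L). The subsequent intervals have midpoint $k-\sigma$, and their lower ends decrease from $-u<x_-$. As long as the lower end is at least $0$, there is no further turn and the intervals are good, since the upper end cannot reach the letter $z=y$. Suppose the lower end reaches $0$ at an interior vertex. Let $\nu'$ be the sum of the central exponents there, and let $\nu$ be that sum at the vertex where the lower end was $0$ before the turn. Then
$$\nu+p_{2\sigma}=0=\nu'+p_{N-2\sigma},$$
so $\nu'=-\nu$. But by (4) all faces contributing to $\nu$ and $\nu'$ have the same sign. This contradiction proves the claim.

\smallskip\noindent{\em The count.} A good interval contains $\sigma$, lies in $(-\sigma,N-\sigma)$, and misses the mirror of $[x_-,\sigma]$ or of $[\sigma,x_+]$. The mirror statements hold for paths that begin with $[-\sigma,-\sigma]$. Since $\omega=1$, at most one dart whose $I^+$ misses $-\sigma$ enters any interior vertex. Hence paths that begin with different darts on $\partial D$ have different last darts.

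If there are two such paths, put their last darts in $S$. Of the twelve lifts of $[x_-,\sigma]$, $[\sigma,x_+]$ and their mirrors, at least six survive, a contradiction. So there is only one path, and $-\sigma$ is never doubled. Let $S$ consist of its last dart. Then $T=2N$, and we may place the skipped interval in $(-\sigma,N-\sigma)$. One full window survives in $[-\sigma,N-\sigma]$. In $[N-\sigma,2N-\sigma]$, the two full windows at $N+\sigma$ and the three mirrors of $P_1,P_2,P_3$ survive. This again gives $n\ge6$. \qed

\section{Diagrammatic reducibility}

\noindent Proof of Theorem \ref{thm:main}. Suppose $K(\Gamma)$ is not DR, and take a spherical syllable diagram as in Lemma \ref{lem:convert}. Let $\Theta$ be the graph formed by the edges that separate faces of different relators.

If $\Theta$ is empty, the count in Lemma \ref{lem:clock} becomes $N\sum\omega=(N-1)E$, $E=NF$ and $V-E+F=2$. Thus $\sum(\omega-1)=-2$, which is impossible because at most one vertex has $\omega=0$.

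Otherwise choose an innermost component $\Theta_0$ of $\Theta$. This can be done so that one complementary region, the outer one, contains the rest of $\Theta$, and no other region has a foldable vertex in its interior. Each inner region, cut open along $\Theta_0$, is a disc diagram as in Section \ref{sec:six}.

A vertex of degree $\delta$ in $\Theta_0$ has $\delta\ge2$ sectors, each belonging to one relator. Call a sector {\em odd} if the vertex is an integer vertex and the exponents in the sector have odd sum. Each vertex has an even number of odd sectors. Since $\Gamma$ is of Coxeter type, the letter of an odd sector belonging to $r_e$ is an endpoint of $e$.

If $\delta=2$, give both sectors weight $0$. If $\delta\ge3$, give weight $2$ to each odd sector with no odd neighbor, and weight $1$ to the rest. For $\delta=3$ the weight $2$ does not occur, and for $\delta\ge4$ it occurs at most $\delta/2$ times. So the weight at a vertex is at most $3\delta-6$. If $\Theta_0$ has $R$ regions, Euler's formula bounds the total weight by $6R-12$. Hence some inner region $D$ has weight at most $5$. Let $r_e$ be its relator.

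The sectors of positive weight cut $\partial D$ into arcs; if there are none, we regard $\partial D$ as one arc. Across each arc lies a single relator $r_{e'}$ with $e'\ne e$. Form a block from the integer vertices inside each arc. Add each integer sector of weight $1$ to an adjacent block; if the sector is odd, choose the side on which it has an odd neighbor. Let each sector of weight $2$ be a block by itself. This gives at most five blocks.

In the block of an arc facing $r_{e'}$, all letters lie in ${\bf x}_{e'}$. Every vertex of odd exponent in it has a letter that is a common endpoint of $e$ and $e'$, and there is at most one such letter. So all blocks are one-sided. They are thin if $e$ satisfies (A), and each omits an endpoint of $e$ if $e$ satisfies (B). This contradicts Proposition \ref{prop:six}. \qed

\section{The label 3}

\begin{thm}\label{thm:sharp}
There is a LOT $\Gamma$ of Coxeter type, with every edge separated and every $m_e\in\{3,5\}$, such that $K(\Gamma)$ is not DR.
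\end{thm}

\noindent Proof. The vertices are $a,b,c,h,t,y,z$. Put
$$A=y^{-2}b^{-1}a^2by^2,\qquad B=z^2ab^2a^{-1}z^{-2}.$$
Let $e_1$ go from $a$ to $b$ with label $by^2z^2a$. Its relation implies $A=B$. Let $e_2$ go from $t$ to $b$ with label $AbA^{-1}t^{-1}A$. With $u=AbA^{-1}t^{-1}$, its relation reads $tut^{-1}=u^2$. Both edges have Coxeter label $3$.

Put $V=Bb^2B^{-1}$. The two relations give $Vt^{-2}=u^3$ and $t^2u^3t^{-2}=u^{12}$. Hence the reduced word
$$s=t^2Vt^{-2}V^{-1}(t^2V^{-1})^3$$
is a consequence of them. It does not involve $y$, its odd syllables are powers of $a$, and it is trivial modulo the squares of the generators.

Let $e_3$ go from $a$ to $c$. Its label is obtained by inserting $s$ before, between and after all letters of the unreduced word
$$a^{-1}a\,(cc^{-1}c\,aa^{-1}a)^2\,c^{-1}c.$$
Finally join $h$ to $c$, $y$ and $z$ by edges labeled $(ch)^2$, $(yh)^2$ and $(zh)^2$. These four edges have Coxeter label $5$. The result is a LOT of Coxeter type with letter sets
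$$\{a,b,y,z\},\quad\{a,b,t,y\},\quad\{a,b,c,t,z\},\quad\{h,c\},\quad\{h,y\},\quad\{h,z\},$$
so every edge is separated.

Lift the 2-cell of $e_3$ to the universal cover. Each inserted $s^{\pm1}$ lifts to a loop. By the choice of the unreduced word, every edge of the boundary path outside these loops is traversed at least twice. Each loop bounds a finite mod 2 chain of lifted cells of $e_1$ and $e_2$. Every edge occurs an even number of times in the loop and the cells of its chain together. So the lifted cell and the supports of these chains form a finite 2-complex with no free edge. By Corson and Trace \cite{CT}, every finite subcomplex of the universal cover of a DR complex collapses to a graph. Thus $K(\Gamma)$ is not DR. \qed

\section{Concluding remarks}

\begin{remark}
The rank theorem of \cite{HR} is proved there with labels $m_e\ge6\cdot2^n$. In fact every LOT of Coxeter type with $n$ vertices and all $m_e\ge3$ has a group of rank $n$, as a direct consequence of a theorem of Weidmann \cite{We}. That theorem says that an amalgam of $j$ groups over a common proper, nontrivial, malnormal subgroup has rank at least $j+1$. The Coxeter quotient of $G(\Gamma)$ is a tree product of $n-1$ odd dihedral groups. In each factor the reflections are conjugate and generate malnormal subgroups, so the quotient is such an amalgam over a group of order two.
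\end{remark}

Two questions are not settled here. We do not know whether separation can be omitted from condition (A). By (C), only edges for which few odd syllables escape being enclosed could cause a failure. We also do not know whether every separated LOG of Coxeter type with all $m_e\ge3$ is aspherical. By Theorem \ref{thm:sharp}, such a LOG need not be DR.

\end{document}
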